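\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Universality of the magnet-to-kink transition\\
in interacting quantum Ising chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ordered quantum Ising chains with opposite boundary fields, at
the transition where the kink imposed by the fields unbinds from the
ends. Its crossover functions have been computed for free-fermion
chains, and their universality has been argued on renormalization-group
grounds. We prove this universality for every transverse field $0<g<1$
and every sufficiently weak symmetric finite-range interaction,
integrable or not. The critical boundary field is analytic in the
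interaction strength. Around it, the low-lying levels, the multipoint
spin correlations and the local densities converge to those of a free
particle in a box with Robin boundary conditions. For the unperturbed
chain we also derive the crossover function of the half-chain
entanglement entropy, so far known only numerically. It is proportional
to the kink density at the cut. We obtain the amplitude exactly, in
agreement with published density-matrix renormalization-group results.
\end{abstract}

\section{Introduction}

In the ordered phase of a quantum spin chain, the boundary conditions
can change the bulk behavior however long the chain is. The quantum
Ising chain \cite{LSM,Pfeuty} offers the simplest example. Opposite
longitudinal fields at its ends force a kink into the system. If they
are weak, the kink stays bound to an end and the bulk is magnetized. If
they are strong, the kink is released and the gap closes as $L^{-2}$
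with the length $L$. The two regimes meet at the magnet-to-kink
transition \cite{CPVring,CPV}, the quantum counterpart of critical
wetting in two dimensions \cite{Abraham}.

Campostrini, Pelissetto and Vicari \cite{CPV} derived the crossover
function of the gap for all transverse fields $g<1$. They computed those
of the magnetization, of the two-point function and of the fermionic
density for $g\to0$, extended them to $g<1$ by assuming universality,
and checked the result with the density-matrix renormalization group
(DMRG). For the entanglement entropy they found numerically a $1/L$
correction of scaling form. Later work treated the Ising and XY chains
in more detail \cite{Hu1,Hu2,CP}, and Coraggio and Pelissetto \cite{CP}
found the same gap function in the XY chain. All these calculations rest
on a free-fermion solution. We know of no derivation for a chain that
lacks one.

In this paper we add to the Ising chain, at any $0<g<1$, a weak but
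otherwise arbitrary finite-range interaction with the same symmetries.
We prove that the transition survives and that its crossover functions
are unchanged. The proof covers all low-lying states, correlations of
any number of spins, all local flip-invariant operators, and boundary
fields of different strengths. For zero interaction it establishes the
formulas that Ref.~\cite{CPV} inferred from the limit $g\to0$. In that
case we also determine the entanglement crossover function, including
its dependence on $g$.

We use an exponential ansatz for the ground state, an idea developed for
perturbations of decoupled spins in Refs.~\cite{KT,DK,Yarotsky}. Here we
expand around the free fermions at the critical boundary field. The
expansion converges for every $g<1$ because the one-fermion Hamiltonian
at this point generates a random walk.

The paper is organized as follows. Sec.~\ref{model} defines the model.
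In Sec.~\ref{fermions} we reduce the low-energy problem to a secular
equation for one dressed kink. Sec.~\ref{transition} presents the
crossover functions and compares them with earlier results.
Sec.~\ref{conclusions} contains our conclusions. The longer proofs are
given in four appendices.

\section{Model and definitions}
\label{model}

We consider the Hamiltonian
\begin{equation}
H=-\sum_{i=1}^{L-1}\sigma^{(1)}_i\sigma^{(1)}_{i+1}
  -g\sum_{i=1}^{L}\sigma^{(3)}_i
  +\lambda\sum_{i=1}^{L-r+1}V_i
  +\zeta_1\sigma^{(1)}_1-\zeta_2\sigma^{(1)}_L ,
\label{H}
\end{equation}
with $0<g<1$ and $\zeta_1,\zeta_2>0$. The $V_i$ are the translates of a
fixed operator $V$ acting on $r$ consecutive sites. We require $V$ to be
real and symmetric in the basis where $\sigma^{(1)}$ is diagonal and
$\sigma^{(3)}$ is real, to commute with the spin flip
$\prod_i\sigma^{(3)}_i$, and to be invariant under the reflection of its
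$r$ sites. Examples are $\sigma^{(1)}_i\sigma^{(1)}_{i+2}$ (the ANNNI
chain), $\sigma^{(3)}_i\sigma^{(3)}_{i+1}$,
$\sigma^{(2)}_i\sigma^{(2)}_{i+1}$, and their linear combinations.

Eq.~(\ref{H}) describes opposite boundary fields (OBF). Its levels are
$E_0\le E_1\le\ldots$, the gap is $\Delta=E_1-E_0$, and $\<\cdot\>_n$ is
the average in level $n$. Reversing the sign of the term with $\zeta_1$
gives parallel boundary fields (PBF). We write $E_P$ and $\<\cdot\>_P$
for the energy of the PBF ground state and for averages in it.

We also define
\begin{equation}
\zeta_0=\sqrt{1-g},\qquad \omega_0=2(1-g),\qquad
\delta_j=\zeta_j-\zeta_0,\qquad
\theta=|\lambda|+|\delta_1|+|\delta_2| .
\end{equation}
For $\lambda=0$, $\zeta_0$ is the critical field and $\omega_0$ is the
rest energy of a kink. Throughout the paper $\theta$ is smaller than a
positive constant that depends on $g$ and $V$ but not on $L$. The
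letters $C$ and $c$ stand for positive constants independent of $L$ and
$\theta$.

\section{Fermionic representation and one-kink equation}
\label{fermions}

\subsection{Fermionic representation}

As in Ref.~\cite{CPV}, we regard the boundary fields as couplings to two
frozen spins. We take $\sigma^{(1)}_{L+1}=1$, and $\sigma^{(1)}_0=-1$
for OBF or $+1$ for PBF. Bond $x=0,\ldots,L$ joins sites $x$ and $x+1$,
and it carries a fermion $c_x$ when its spins are antiparallel. With
$a_x=c^\dagger_x+c_x$ and $b_x=c^\dagger_x-c_x$,
\begin{equation}
\sigma^{(1)}_i=\prod_{x=i}^{L}a_xb_x,\qquad
\sigma^{(3)}_i=b_{i-1}a_i .
\label{JW}
\end{equation}
Each $V_i$ becomes a real, even, local polynomial of degree at most
$2r$, and
\begin{equation}
H=-\sum_{x,y}a_xM_{xy}b_y+\lambda\sum_iV_i .
\end{equation}
The matrix $M$ has diagonal $(\zeta_1,1,\ldots,1,\zeta_2)$, entries
$M_{x,x-1}=-g$, and zeros elsewhere. The odd sector of the Fock space is
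the OBF chain and the even sector is the PBF chain.

Let $h=2(M^TM)^{1/2}$, and let $O=2Mh^{-1}$, which is orthogonal. In
terms of the fermions $\eta^\dagger=(O^Ta+b)/2$, the quadratic part of
$H$ is $\sum h_{xy}\eta^\dagger_x\eta_y$ up to a constant. Their vacuum
$|0\>$ is even, by continuity from $g=0$. Except in
Appendix~\ref{appD}, we evaluate $M$, $O$ and $h$ at
$\zeta_1=\zeta_2=\zeta_0$. We call the resulting quadratic form $H_0$,
so that the perturbation is
\begin{equation}
U=\lambda\sum_iV_i-\delta_1a_0b_0-\delta_2a_Lb_L .
\end{equation}

Let $\rho=(1,\ldots,1,1/\zeta_0)$. The same letter denotes the
corresponding diagonal matrix. Direct multiplication gives
\begin{equation}
\rho\,[M^TM-(1-g)^2]\,\rho=g\,{\cal N},
\label{Neumann}
\end{equation}
where ${\cal N}$ is the Neumann Laplacian, with diagonal
$(1,2,\ldots,2,1)$ and nearest-neighbor entries $-1$. Hence
$h\ge\omega_0$ and $h\rho=\omega_0\rho$. Moreover,
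\begin{equation}
h=\pi^{-1/2}\int_0^\infty\big(1-e^{-tM^TM}\big)\,t^{-3/2}\,dt ,
\end{equation}
and $e^{-tM^TM}$ has nonnegative entries. Therefore $h_{xy}\le0$ for
$x\ne y$. Setting $\xi_x=\eta^\dagger_x/\rho_x$ and
$\partial_x=\rho_x\eta_x$, we obtain
\begin{equation}
H_0=\sum_{x,y}\tilde h_{xy}\,\xi_x\partial_y,\qquad
\tilde h=\rho h\rho^{-1},\qquad \sum_x\tilde h_{xy}=\omega_0 .
\label{Markov}
\end{equation}
Thus $\omega_0-\tilde h$ generates a random walk. We identify states
with polynomials in the anticommuting variables $\xi_x$, on which
$\partial_x$ acts as a derivative.

\subsection{Dressed kinks}
\label{dressed}

Appendix~\ref{appA} establishes the following facts.

(i) On the whole Fock space, $H$ has a nondegenerate ground state
$\Omega=e^{T}|0\>$, with a gap of at least $\omega_0/2$. Here $T$ is an
even polynomial in the $\xi_x$, so $\Omega$ is the PBF ground state.
(The stability of the gap also follows from
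Refs.~\cite{Hastings,DRS}.)

(ii) For ${\rm Re}\,E\le2\omega_0$ there are odd polynomials $F_y(E)$,
equal to $\xi_y$ plus terms of degree at least three, such that
\begin{equation}
(H-E_P-E)\,F_y\Omega=\sum_xA_{xy}(E)\,\xi_x\Omega,\qquad
A(E)=\tilde h-E+Y(E).
\label{Adef}
\end{equation}
The OBF levels $E_P+E$ in this range are the zeros of $\det A(E)$,
counted with multiplicity. The eigenvectors are
\begin{equation}
\Psi=\sum_yf_yF_y\Omega,\qquad A(E)f=0 .
\label{Psi}
\end{equation}

(iii) $F_y-\xi_y$ and $Y$ are $O(\theta)$ and analytic in $E$, $\lambda$
and $\delta_j$. They are exponentially localized, and they feel each end
of the chain only through terms that decay exponentially with the
distance from it.

\subsection{Secular equation}

The equation $Af=0$ is solved in Appendix~\ref{appB}. The energy is
parametrized by a momentum $k$, real or imaginary, through the bulk
dispersion relation
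\begin{equation}
E(\kappa)=\omega+v\kappa+O(\kappa^2),\qquad \kappa=2-2\cos k ,
\label{disp}
\end{equation}
where $\omega=\omega_0+O(\lambda)$ and $v=g/(1-g)+O(\lambda)$. Each end
enters through one function $\beta_j(\kappa,\lambda,\delta_j)$, with
\begin{equation}
\beta_j(0,0,\delta)=\frac{2\zeta_0}{g}\,\delta+O(\delta^2).
\label{slope}
\end{equation}
These functions do not depend on $L$. They are analytic near the origin
and real for real arguments. There is a small $k_0>0$, independent of
$L$ and $\theta$, such that the levels with $|k|\le k_0$ are the zeros
of an analytic function of $\kappa$,
\begin{equation}
D_L=(\beta_1+\beta_2)\cos kL
 +(\beta_1\beta_2-\sin^2k)\,\frac{\sin kL}{\sin k}+O(e^{-cL}).
\label{secular}
\end{equation}
Multiplicities are preserved, and no level lies below this range.

\section{The magnet-to-kink transition}
\label{transition}

The results of Secs.~\ref{phases}--\ref{densities} hold for every
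$0<g<1$, every $V$ as in Sec.~\ref{model}, and
$|\lambda|<\lambda_0$, where $\lambda_0=\lambda_0(g,V)>0$.

\subsection{The critical field}
\label{phases}

Let $\bar\beta_j=\beta_j(0,\lambda,\delta_j)$. By Eq.~(\ref{slope}) and
the implicit function theorem, $\bar\beta_j$ changes sign at a single
value of $\zeta_j$ near $\zeta_0$, which is analytic in $\lambda$. For
$k=iq$, Eq.~(\ref{secular}) reads
\begin{equation}
\begin{split}
2D_L\sinh q={}&e^{qL}(\sinh q+\beta_1)(\sinh q+\beta_2)\\
&-e^{-qL}(\sinh q-\beta_1)(\sinh q-\beta_2)+O(e^{-cL}).
\end{split}
\label{bound}
\end{equation}
Since $\beta_j=\bar\beta_j+O(q^2)$, the factor $\sinh q+\beta_j$ has a
root in $(0,k_0]$ if and only if $\bar\beta_j<0$. This root is simple
and equals $q_j=-\bar\beta_j+O(\bar\beta_j^2)$. By Rouch\'e's theorem,
each such root produces a zero of $D_L$ exponentially close to it, which
is a kink bound to end $j$. No other level stays a finite distance below
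$E_P+\omega$.

Exchanging $\zeta_1$ and $\zeta_2$ leaves the spectrum unchanged, by
reflection and spin flip. Keeping one field above both critical values,
we conclude that $q_1$ and $q_2$ are the same function of the other
field. The two ends therefore share the critical field and the slope:
\begin{equation}
\bar\beta_j=2\alpha\,(\zeta_j-\zeta_c)+O[(\zeta_j-\zeta_c)^2].
\label{crit}
\end{equation}
Here $\zeta_c(\lambda)$ and $\alpha(\lambda)$ are analytic, with
$\zeta_c(0)=\sqrt{1-g}$ and $\alpha(0)=\sqrt{1-g}/g$.

Now fix $\zeta_1=\zeta_2=\zeta$ near $\zeta_c$. For $\zeta<\zeta_c$ the
two bound states coincide up to exponentially small terms, so $\Delta$
vanishes exponentially with $L$. For $\zeta>\zeta_c$, the first term of
Eq.~(\ref{bound}) dominates once $qL$ is large, while at fixed $z=kL$ we
have $D_L/L\to\bar\beta_1\bar\beta_2\sin z/z$. It follows that
$L^2\Delta\to3\pi^2v$. Thus $\zeta_c$ separates a magnet phase from a
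kink phase.

\subsection{Scaling of the energy levels}

We now let $L\to\infty$ at fixed
\begin{equation}
s_j=\alpha L(\zeta_j-\zeta_c),\qquad j=1,2 .
\end{equation}
For equal fields and $\lambda=0$, $s_1=s_2$ is the variable $\zeta_s$ of
Ref.~\cite{CPV}. Error terms may from now on depend on $s_j$ and on the
level index. For bounded $z=kL$ we have $\beta_j=2s_j/L+O(L^{-2})$, and
\begin{equation}
LD_L=2(s_1+s_2)\cos z+(4s_1s_2-z^2)\frac{\sin z}{z}+O(L^{-1}).
\label{limit}
\end{equation}
The limit is an entire function of $z^2$. Its zeros
$z_0^2<z_1^2<\ldots$ are real and simple, since it is the characteristic
function of the Sturm--Liouville problem
\begin{equation}
-\psi''=z^2\psi\ \ \text{on }[0,1],\qquad
\psi'(0)=2s_1\psi(0),\qquad \psi'(1)=-2s_2\psi(1).
\label{Robin}
\end{equation}
If $q\le k_0$ and $qL$ exceeds a large constant, then
$|\beta_j|\le\frac12\sinh q$ and the right-hand side of
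Eq.~(\ref{bound}) is positive. No lower level can therefore appear, and
Rouch\'e's theorem gives, for each fixed $n$,
\begin{equation}
E_n=E_P+\omega+\frac{v\,z_n^2}{L^2}+O(L^{-3}).
\label{levels}
\end{equation}
In particular,
\begin{equation}
\frac{\Delta(\zeta_1,\zeta_2)}{\Delta(\zeta_c,\zeta_c)}
=\frac{z_1^2-z_0^2}{\pi^2}+O(L^{-1}),
\end{equation}
where the leading term is independent of $g$, $\lambda$ and $V$. For
$s_1=s_2$ it is the function $f_\Delta$ of Ref.~\cite{CPV}.

\subsection{Magnetization and correlation functions}

Let $\psi_n$ be the real normalized eigenfunctions of
Eq.~(\ref{Robin}). Let $m$ be the bulk magnetization of the PBF chain.
It is positive, continuous in $\lambda$, and equal to $(1-g^2)^{1/8}$ at
$\lambda=0$. Consider $p$ sites such that the ratios $i_j/L$ tend to
distinct points $X_j\in(0,1)$. In Appendix~\ref{appC} we prove that
\begin{equation}
\<\sigma^{(1)}_{i_1}\cdots\sigma^{(1)}_{i_p}\>_n\to
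m^p\int_0^1\psi_n(X)^2\prod_{j=1}^p\sign(X_j-X)\,dX .
\label{corr}
\end{equation}
On the scale $L$, the chain thus contains one sharp kink whose position
has density $\psi_n^2$. For $p=1$ and $p=2$, the limits of the
magnetization and of the two-point function are
\begin{equation}
\frac{m(X)}{m}=2\int_0^X\psi_n^2-1,\qquad
\frac{G(X_1,X_2)}{m^2}=1-\frac{|m(X_1)-m(X_2)|}{m}.
\end{equation}
For equal fields, $s_1=s_2=\zeta_s$, the ground state has
\begin{equation}
\psi_0(X)^2=\frac{z}{z+\sin z}\,[1+\cos z(2X-1)],\qquad
z\tan\frac z2=2\zeta_s ,
\label{psi0}
\end{equation}
where $z=z_0$ is imaginary if $\zeta_s<0$. This gives the profiles
proposed in Ref.~\cite{CPV}.

\subsection{Local densities}
\label{densities}

Let ${\cal O}_i$ be the translates of any local flip-invariant operator.
For $i/L\to X\in(0,1)$, Appendix~\ref{appC} shows that
\begin{equation}
L\,\big(\<{\cal O}_i\>_n-\<{\cal O}_i\>_P\big)\to
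{\cal A}_{\cal O}\,\psi_n(X)^2 .
\label{density}
\end{equation}
The amplitude ${\cal A}_{\cal O}$ is a bulk quantity, independent of
$n$, $X$, $s_1$ and $s_2$. For $\lambda=0$ and the fermionic density
${\cal O}_i=(1+\sigma^{(3)}_i)/2$, we find ${\cal A}_{\cal O}=1$ for all
$g<1$, as predicted in Ref.~\cite{CPV}.

\subsection{Half-chain entanglement entropy}

In this subsection $\lambda=0$ and $s_1=s_2=\zeta_s$. Let $S$ be the
ground-state von Neumann entropy of the spins $1,\ldots,l$, with $l-L/2$
bounded. Let $K$ and $K'$ be the complete elliptic integrals of the
first kind with moduli $g$ and $\sqrt{1-g^2}$, and let
$\varepsilon=\pi K'/K$. In Appendix~\ref{appD} we prove that
\begin{equation}
S=S_{\rm OBC}-\frac{{\cal B}(g)}{L}\,\frac{2z}{z+\sin z}
 +O\Big(\frac{\ln L}{L^2}\Big),
\label{entropy}
\end{equation}
where $z$ is as in Eq.~(\ref{psi0}), $S_{\rm OBC}$ is the
infinite-volume entropy of the open chain \cite{Peschel}, and
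\begin{equation}
{\cal B}(g)=\frac{\pi}{2(1-g)K}
\Big[1+2\sum_{j=1}^\infty\frac{2j\varepsilon}{\sinh2j\varepsilon}\Big].
\label{amplitude}
\end{equation}
The crossover function $f_S$ of Ref.~\cite{CPV} is therefore
$-{\cal B}(g)\,\psi_0(1/2)^2$, proportional to the kink density at the
cut. It equals $-{\cal B}$ at $\zeta_s=0$, and it tends to $0$ for
$\zeta_s\to-\infty$ and to $-2{\cal B}$ for $\zeta_s\to+\infty$. The
amplitude tends to $1$ for $g\to0$. For $g\to1$ it diverges like the
correlation length, ${\cal B}\approx\pi/[4(1-g)]$.

\subsection{Comparison with earlier results}

The DMRG entropy curves of Ref.~\cite{CPV} for $g=1/2$ and $g=3/4$ were
found to match after a relative rescaling by a fitted factor of about
$1.85$. Eq.~(\ref{amplitude}) gives ${\cal B}(1/2)\simeq1.883$ and
${\cal B}(3/4)\simeq3.496$, whose ratio is $1.857$. The term of order
one in Eq.~(\ref{entropy}) contains the entropy $\ln2$ of a particle
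shared equally by the two halves. This contribution is known for
quasiparticles \cite{CA} and for kinks \cite{CM}. The new part is the
term of order $1/L$.

The boundary-value problem (\ref{Robin}) is familiar from solid-on-solid
models of wetting \cite{PS,Burkhardt,PEN}, which contain a single
interface by construction. Field-theoretical treatments of interface
unbinding \cite{DS,Delfino} start from the one-kink states of the
continuum theory. Our derivation starts from the many-body Hamiltonian
and controls the states with any number of kinks.

The choice $V=\sigma^{(2)}\sigma^{(2)}$ gives the XY chain. For it,
Ref.~\cite{CP} reduced the universality of the gap function to an
identity that was checked numerically along the phase boundary.
Eq.~(\ref{levels}) proves this universality on the part of the boundary
close to the Ising line.

\section{Conclusions}
\label{conclusions}

We have shown that the magnet-to-kink transition does not depend on
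integrability. At any $0<g<1$, a weak symmetric interaction changes the
critical field and the normalizations $\alpha$, $v$, $m$ and
${\cal A}_{\cal O}$. It leaves the crossover functions (\ref{levels}),
(\ref{corr}) and (\ref{density}) unchanged. For the Ising chain we have
also obtained the entanglement crossover function,
Eqs.~(\ref{entropy}) and (\ref{amplitude}).

Our bound $\lambda_0$ is not uniform as $g\to1$, and strong interactions
are outside the scope of the proof. Some restriction is needed, since
the XY chain also has incommensurate phases with different behavior
\cite{CP}. We expect Eq.~(\ref{entropy}) to hold at small $\lambda\ne0$
with other values of its two constants, but we have not proved it.

\appendix

\section{Construction of the dressed kinks}
\label{appA}

\subsection{Locality and norms}

Besides the finite chain, we use the chains with bonds in $[0,\infty)$,
$(-\infty,L]$ and $\mathbb Z$. Each has boundary terms only at its own
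ends. We complete every chain to $\mathbb Z$ with decoupled bonds, on
which $M_{xx}=1-g$ and $\rho_x=1$. These bonds never mix with the chain.
When two chains are compared, a prime refers to the second, and
${\cal D}$ is the union of the closed half-lines beyond the ends that
only one of them has. We call a matrix $X$ local if
\begin{equation}
|X_{xy}|\le Ce^{-c|x-y|},\qquad
|X_{xy}-X'_{xy}|\le Ce^{-c[|x-y|+\dist(y,{\cal D})]} .
\label{local}
\end{equation}
Sums and products of local matrices are local.

The matrix $M^TM$ is tridiagonal, with spectrum in $[(1-g)^2,4]$. On
this interval, $t^{\pm1/2}$ is approximated within $Ce^{-cn}$ by a
polynomial of degree $n$. The $(x,y)$ entry of such a polynomial in
$M^TM$ vanishes if $|x-y|>n$, and it is the same for both chains if
$\dist(y,{\cal D})>n+1$. Hence $h$ and $O$ are local.

For a finite set $S$, let $d(S)$ be its diameter,
$d_{\cal D}(S)=\min_{y\in{\cal D}}d(S\cup\{y\})$, and
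$\xi_S=\prod_{x\in S}\xi_x$. If $S$ and $S'$ intersect, then
\begin{equation}
d(S\cup S')\le d(S)+d(S'),\qquad
d_{\cal D}(S\cup S')\le d_{\cal D}(S)+d(S').
\label{diam}
\end{equation}
Moving one point by $j$ changes $d$ and $d_{\cal D}$ by at most $j$.

For a normal-ordered operator $X=\sum X_{IJ}\,\xi_I\partial_J$, we
ignore the constant term and define
\begin{equation}
\|X\|=\sum_{n\ge1}\ \sup_x
\sum_{\substack{I\cup J\ni x\\ |I|+|J|=n}}|X_{IJ}|\,e^{\mu d(I\cup J)} .
\end{equation}
The norm $\|X\|_{\cal D}$ has $d_{\cal D}$ in place of $d$. Polynomials
are the case $J=\emptyset$. For a polynomial $P=\sum P_S\xi_S$ we also
use
\begin{equation}
|P|=\sum_S|P_S|,\qquad |P|_y=\sum_S|P_S|\,e^{\mu d(S\cup\{y\})},\qquad
NP=\sum_S|S|P_S\xi_S .
\end{equation}
The operators $a_x$ and $b_x$ are linear in $\xi$ and $\partial$, with
local coefficients. For small $\mu>0$ we therefore have
\begin{equation}
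\|U\|\le C\theta,\qquad \|U-U'\|_{\cal D}\le C\theta,\qquad
\|H_0-H_0'\|_{\cal D}\le C .
\label{Ubounds}
\end{equation}

We fix $\mu$ so small that also
$\sum_{x\ne y}|\tilde h_{xy}|(e^{\mu|x-y|}-1)\le\omega_0/10$, and we set
$\omega_1=9\omega_0/10$. The kernel $k_t=e^{-t\tilde h}$ is nonnegative.
By Eq.~(\ref{Markov}), the sum $\sum_xk_t(x,y)e^{\mu|x-y|}$ decreases in
$t$ at a relative rate of at least $\omega_1$. Since
$k_t(x,y)=(\rho_x/\rho_y)^2k_t(y,x)$, we obtain
\begin{equation}
\sum_xk_t(x,y)e^{\mu|x-y|}\le e^{-\omega_1t},\qquad
\sum_yk_t(x,y)e^{\mu|x-y|}\le\zeta_0^{-2}e^{-\omega_1t}.
\label{kt}
\end{equation}
The operator $e^{-tH_0}$ applies $k_t$ to each factor of a monomial. On
polynomials of degree $n$, its norm is thus at most $e^{-n\omega_1t}$
for $|\cdot|$ and $|\cdot|_y$. For $\|\cdot\|$ and
$\|\cdot\|_{\cal D}$ it is at most $\zeta_0^{-2}e^{-n\omega_1t}$: we use
the second bound in Eq.~(\ref{kt}) for the one factor that ends at $x$,
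and the first for all the others. Integration over $t$ shows that
\begin{equation}
N(H_0-E)^{-1}\ \text{is bounded uniformly in all four norms}
\label{resolvent}
\end{equation}
in two cases: on degrees $n\ge1$ for ${\rm Re}\,E\le\omega_0/2$, and on
degrees $n\ge3$ for ${\rm Re}\,E\le2\omega_0$.

\subsection{The ground state}

For an even polynomial $T$, the operator $U_T=e^{-T}Ue^{T}$ is obtained
from $U$ by the substitution $\partial_x\to\partial_x+(\partial_xT)$. It
is thus a sum of multilinear expressions with one factor $U$ and at most
$2r$ factors $T$. Each contribution involves a monomial
$\xi_I\partial_J$ of $U$ and monomials $\xi_{S_1},\xi_{S_2},\ldots$ of
$T$, with each $S_j$ containing a prescribed point of $J$. Normal
ordering produces at most $(2r+1)^{2r}$ terms, all supported in the
union of these sets.

Eq.~(\ref{diam}) bounds the weight of each term by the product of the
weights of its factors. If the point $x$ in the definition of the norm
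lies in $I\cup J$, we sum over the $S_j$ and then over $(I,J)$. If it
lies in some $S_j$, we do the sum over that set last. The choice of its
point in $J$ then costs a factor $|S_j|$. Each multilinear expression is
therefore bounded by $C\|U\|\prod\|NT\|$. The same bound holds in
$\|\cdot\|_{\cal D}$ when any one of the factors is measured in that
norm.

Let $[X]_+$ be the part of $X$ with $J=\emptyset$ and $I\ne\emptyset$.
The state $e^T|0\>$ is an eigenvector of $H$ if
\begin{equation}
T=-H_0^{-1}[U_T]_+ .
\label{fixed}
\end{equation}
By the preceding bounds, the right-hand side is a contraction of the
ball $\|NT\|\le1$ for small $\theta$, real or complex. The fixed point
is analytic in the parameters and satisfies $\|NT\|\le C\theta$. For two
chains, the iterates $T_n$ starting from $T_0=0$ obey
\begin{equation}
H_0(T_{n+1}-T'_{n+1})=-(H_0-H'_0)T'_{n+1}-[U_{T_n}-U'_{T'_n}]_+ .
\end{equation}
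Hence
$\|N(T_{n+1}-T'_{n+1})\|_{\cal D}\le
C\theta+C\theta\|N(T_n-T'_n)\|_{\cal D}$, and in the limit
$\|N(T-T')\|_{\cal D}\le C\theta$.

Let $W$ be the part of $U_T$ with $J\ne\emptyset$. We have shown that
\begin{equation}
e^{-T}He^{T}=E_P+H_0+W,\qquad \|W\|\le C\theta,\qquad
\|W-W'\|_{\cal D}\le C\theta .
\end{equation}
A monomial of $W$ annihilates $\xi_S$ unless
$\emptyset\ne J\subset S$. Summing over a point of $S$ that belongs to
$J$, we find
\begin{equation}
|WP|\le\|W\|\,|NP|,\qquad |WP|_y\le\|W\|\,|NP|_y .
\label{relative}
\end{equation}
For $X=W-W'$ or $X=H_0-H'_0$, the same argument gives
\begin{equation}
|XP|\le\|X\|_{\cal D}\,e^{-\mu\dist(y,{\cal D})}\,|NP|_y ,
\label{relativeD}
\end{equation}
because $\dist(y,{\cal D})\le d(S\cup\{y\})+d_{\cal D}(I\cup J)$.

The operator $H_0+W$ annihilates the constants. By
Eqs.~(\ref{resolvent}) and (\ref{relative}), $H_0+W-E$ is invertible
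modulo constants for ${\rm Re}\,E\le\omega_0/2$, through its Neumann
series. This proves (i).

\subsection{The odd sector}

Let $Q$ project on the odd degrees $n\ge3$. For
${\rm Re}\,E\le2\omega_0$, the inverse $R=[Q(H_0+W-E)Q]^{-1}$ exists by
the same Neumann series, and $NR$ is bounded in $|\cdot|$ and
$|\cdot|_y$. We define
\begin{equation}
F_y=\xi_y-RQW\xi_y ,
\end{equation}
and we let $Y_{xy}$ be the coefficient of $\xi_x$ in $WF_y$. Then
$Q(H_0+W-E)F_y=0$. Since $F_y$ commutes with $e^T$, Eq.~(\ref{Adef})
follows. The matrix $A$ is the Schur complement of an invertible block,
which proves (ii).

Eq.~(\ref{relative}) gives the first bound in
\begin{equation}
|N(F_y-\xi_y)|_y\le C\theta,\qquad
|N(F_y-F'_y)|\le C\theta\,e^{-\mu\dist(y,{\cal D})} .
\label{Fbounds}
\end{equation}
For the second, we use $R-R'=-RQ(H_0-H'_0+W-W')QR'$. We estimate the
factors to the right of each difference in $|\cdot|_y$, the difference
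itself by Eq.~(\ref{relativeD}), and the factors to its left in
$|\cdot|$. It follows that $|Y_{xy}|\le C\theta e^{-\mu|x-y|}$ and
$|Y_{xy}-Y'_{xy}|\le C\theta e^{-\mu\dist(y,{\cal D})}$. Taking a
geometric mean, we see that $Y$ satisfies Eq.~(\ref{local}) with a
prefactor $C\theta$. This and Eq.~(\ref{Fbounds}) are the precise form
of (iii).

\section{Derivation of the secular equation}
\label{appB}

\subsection{Bulk dispersion}

On $\mathbb Z$, $Y$ is a Toeplitz matrix. Its symbol is $O(\lambda)$ and
analytic in a strip of momenta $p$. The symbol is also even. Indeed, the
reflection acts as $a_x\to ib_{-x}$, $b_x\to ia_{-x}$, so that
$\eta^\dagger_x\to i(O\eta^\dagger)_{-x}$ and
$\eta_x\to-i(O\eta)_{-x}$. It preserves $H_0$, $U$, the degree and
normal ordering, and hence every order in $\lambda$ of $T$, $W$ and
$\sum Y_{xy}\xi_x\partial_y$. Since $O$ commutes with $Y$ on
$\mathbb Z$, this means that the symbol is invariant under $p\to-p$.

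The symbol of $(\tilde h+E)A/(4g)$ on $\mathbb Z$ is therefore an
analytic function of $t=2-2\cos p$ in an ellipse around $[0,4]$:
\begin{equation}
\Phi(t)=t-\frac{E^2-\omega_0^2}{4g}+O(\lambda).
\end{equation}
For $E$ near $\omega_0$, it has exactly one zero $\kappa(E)$ in the
ellipse, by Rouch\'e's theorem. The inverse function is
Eq.~(\ref{disp}). All coefficients in Appendix~\ref{appA} are real for
real parameters, and so is $E(\kappa)$.

By the maximum principle, $(t-\kappa)/\Phi(t)=1+O(\lambda)$. Let
${\cal T}$ be the Toeplitz matrix with this symbol, restricted to the
chain. It is local and invertible. Using Eq.~(\ref{Neumann}), we can
write
\begin{equation}
\frac1{4g}\,{\cal T}(\tilde h+E)A\rho^2={\cal N}-\kappa+B .
\end{equation}
The matrix $B$ is local, it is of order $\theta'=\theta+|\kappa|$, and
it vanishes for the chain $\mathbb Z$. Let $d_x=\min(x,L-x)$, and let
$B^{(1)}$ be the matrix of the chain $[0,\infty)$. For some $\nu>0$,
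\begin{equation}
|B_{yx}|\le C\theta'e^{-\nu(|x-y|+d_x)},\qquad
|B_{yx}-B^{(1)}_{yx}|\le Ce^{-\nu(|x-y|+L-x)} .
\label{Bbounds}
\end{equation}
The first bound also holds for $B^{(1)}$, with $x$ in place of $d_x$.
The mirror statements hold at the right end. With $f=\rho^2\phi$, the
equation $Af=0$ becomes $({\cal N}-\kappa+B)\phi=0$.

We take $k_0\le\nu/20$ small, and then $\theta$ small. For real
$E<\omega_0$, the inverse of $\tilde h-E$ has $\ell^1$ norm
$1/(\omega_0-E)$. Thus $A$ is invertible for $E<\omega_0-C\theta$, and
no level lies below the range $|k|\le k_0$.

\subsection{One boundary}

Let $w_x=\sin kx/\sin k$, so that $|w_x|\le|x|e^{k_0|x|}$. On the
half-line, the equation with $\phi_0=1$ is equivalent to
\begin{equation}
\phi_x=w_{x+1}-w_x+\sum_{0\le y<x}w_{x-y}\,(B^{(1)}\phi)_y .
\label{Volterra}
\end{equation}
In the norm $\sup_xe^{-\nu x/10}|\phi_x|$ we have
$|(B^{(1)}\phi)_y|\le C\theta'e^{-4\nu y/5}\|\phi\|$. The right-hand
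side is therefore a contraction. We call its fixed point $\phi^{(1)}$.
Extending the sum to infinity and using
$w_{x-y}=w_x\cos ky-w_y\cos kx$, we obtain
\begin{equation}
\phi^{(1)}_x=Z_1u^{(1)}_x+O(e^{-4\nu x/5}),\qquad
u^{(1)}_x=\cos kx+\beta_1w_x ,
\label{asympt}
\end{equation}
where
\begin{equation}
Z_1=1-\sum_yw_y\,(B^{(1)}\phi^{(1)})_y,\qquad
Z_1\beta_1=-\frac\kappa2+\sum_y\cos ky\,(B^{(1)}\phi^{(1)})_y .
\end{equation}
Since $Z_1=1+O(\theta')$, this defines an analytic function $\beta_1$.
The right end gives $\phi^{(2)}$, $Z_2$, $\beta_2$ and
$u^{(2)}_x=\cos k(L-x)+\beta_2w_{L-x}$ in the same way.

For $\lambda=\kappa=0$ and to first order in $\delta_j$, $\beta_j$ is
the sum of all the entries of $B^{(j)}$. By Eq.~(\ref{Markov}), this sum
is $(\omega_0/2g)\sum_{x,y}Y_{xy}\rho_y^2$. To the same order, $Y$ is
the one-fermion part of $-\delta_ja_eb_e$, where $e=0$ or $L$. This part
is $\delta_j\sum_yO_{ey}(\eta^\dagger_y\eta_e+\eta^\dagger_e\eta_y)$,
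which gives
\begin{equation}
\sum_{x,y}Y_{xy}\rho_y^2=2\delta_j\,(O\rho)_e\,\rho_e
=\frac{2\delta_j}{\zeta_0}.
\end{equation}
In the last step we used $O\rho=M\rho/(1-g)=(1/\zeta_0,1,\ldots,1)$.
This proves Eq.~(\ref{slope}).

\subsection{Two boundaries}

Let $\ell=\lfloor L/2\rfloor$, and fix $\phi_0$ and $\phi_L$ of modulus
at most one. The rows other than $\ell$ and $\ell+1$ are equivalent to
Eq.~(\ref{Volterra}) for $x\le\ell$ and to its mirror image for
$x>\ell$. Here $B$ replaces $B^{(j)}$, and the inhomogeneous terms are
multiplied by $\phi_0$ and $\phi_L$. This system is a contraction in the
norm $\sup_xe^{-\nu d_x/10}|\phi_x|$, so it has a unique solution.

We compare the solution with the vector equal to $\phi_0\phi^{(1)}$ on
the left half and to $\phi_L\phi^{(2)}$ on the right half. By
Eq.~(\ref{Bbounds}), this vector reproduces the source terms $(B\phi)_y$
up to $O(Le^{-9\nu L/20})$. The convolution with $w$ costs a factor
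$L^2e^{k_0L/2}$, and passing from the norm to a pointwise bound costs
$e^{\nu L/20}$. The two vectors therefore differ by $O(e^{-\nu L/3})$.
By Eq.~(\ref{asympt}), the two remaining rows become
\begin{equation}
Z_1\phi_0\,u^{(1)}_x-Z_2\phi_L\,u^{(2)}_x=O(e^{-\nu L/3}),\qquad
x=\ell,\ \ell+1 .
\label{matching}
\end{equation}

The determinant of this $2\times2$ system is $Z_1Z_2$ times the
Wronskian $u^{(1)}_{x+1}u^{(2)}_x-u^{(1)}_xu^{(2)}_{x+1}$, up to a sign
and an error $O(e^{-\nu L/4})$. The Wronskian is independent of $x$, and
evaluating it at $x=L-1$ gives Eq.~(\ref{secular}). We have only
multiplied by invertible matrices and taken Schur complements, so
multiplicities are preserved.

In the scaling limit, $u^{(1)}$ and $u^{(2)}$ are bounded, and
Eq.~(\ref{matching}) extends to all $x$ with an error $O(e^{-cL})$.
Moreover, $u^{(1)}_x=\cos zX+2s_1\sin(zX)/z+O(L^{-1})$ for $X=x/L$.
With a suitable normalization, the real null vector of level $n$ is
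therefore
\begin{equation}
f_x=\psi_n(x/L)+O(L^{-1})+O(e^{-cd_x}).
\label{wave}
\end{equation}

\section{Expectation values}
\label{appC}

We use two general results on finite-range chains that have a unique
ground state and a gap uniform in $L$.

(a) \emph{Clustering} \cite{HK,NS}. Let $X$ and $X'$ be operators of
norm one, supported on $n$ and $n'$ sites at distance $R$. Then
$|\<XX'\>-\<X\>\<X'\>|\le Cnn'e^{-cR}$. This holds for spin operators,
and for fermionic operators of definite parity.

(b) \emph{Spectral flow} \cite{BMNS}. Along a smooth, uniformly gapped
path of spin Hamiltonians, the ground states are related by quasi-local
automorphisms. Far from the ends, these converge to automorphisms of the
infinite chain, which are determined by the bulk interaction. They
commute with translations and depend continuously on the path parameter.

By (i), result (a) applies both to the fermionic chain and to the PBF
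spin chain, and (b) applies to the PBF chain along the segment from
$\theta=0$. At $\theta=0$, flip-invariant averages converge in the bulk
by Wick's theorem and the locality of $O$. In this limit
$\<\sigma^{(1)}_i\sigma^{(1)}_j\>_P$ tends to $(1-g^2)^{1/4}$ at large
separation \cite{Pfeuty}. Since $\<\sigma^{(1)}_i\>_P\ge0$ by Griffiths'
inequality, (a) gives $\<\sigma^{(1)}_i\>_P\to(1-g^2)^{1/8}$, and then
the convergence of all flip-odd averages. By (b), $\<\cdot\>_P$
converges in the bulk to a translation-invariant state
$\<\cdot\>_\infty$ that is continuous in $\lambda$. In particular,
$m=\<\sigma^{(1)}_i\>_\infty>0$ for small $\lambda$.

The operator $F_y$ is within $Ce^{-cR}$, in operator norm, of an odd
operator on the bonds $[y-R,y+R]$. To see this, drop the monomials that
reach farther than $R/2$ from $y$, using Eq.~(\ref{Fbounds}) and the
fact that each $\xi_x$ has operator norm at most one. In the remaining
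monomials, truncate $O$ at distance $R/2$. Similarly, $F_y(E_n-E_P)$
converges in the bulk to the operator $F_y(\omega)$ of the infinite
chain. By (a), $|\<F^\dagger_xF_y\>_P|\le Ce^{-c|x-y|}$. The sum
\begin{equation}
Z=\sum_x\<F^\dagger_xF_0\>_\infty
\end{equation}
is thus continuous in $\lambda$. It equals one at $\lambda=0$, so it is
positive for small $\lambda$.

Let ${\cal P}=\sigma^{(1)}_{i_1}\cdots\sigma^{(1)}_{i_p}$, and normalize
$\Omega$. Eq.~(\ref{Psi}) gives
\begin{equation}
\<\Psi|{\cal P}|\Psi\>=\sum_{x,y}f_xf_y\,\<F^\dagger_x{\cal P}F_y\>_P .
\end{equation}
We take $R=\ln^2L$ and truncate the $F$'s as above, with an error
smaller than any power of $1/L$. Call a bond exceptional if it lies
within $5R$ of an end or of one of the $i_j$. The pairs of exceptional
bonds contribute $O(R^2)$. In every other pair one bond, say $y$, is not
exceptional, and there are two cases.

Suppose that $|x-y|>3R$. By Eq.~(\ref{JW}), ${\cal P}$ is a product of
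factors $a_jb_j$ over a union of intervals. If one of them covers $y$,
we multiply ${\cal P}$ by the total parity, which changes only a sign.
The odd operators $F^\dagger_x{\cal P}$ and $F_y$ are then at distance
at least $R$. By (a), the term is smaller than any power of $1/L$.

Suppose that $|x-y|\le3R$. Then $\sigma^{(1)}_{i_j}$ commutes with
$F^\dagger_x$ if $y<i_j$, and anticommutes with it if $y>i_j$. The
product $F^\dagger_xF_y$ is even, so it is a local spin operator, and it
is far from all the $i_j$. Applying (a) to the spin chain, we obtain
\begin{equation}
\<F^\dagger_x{\cal P}F_y\>_P=
\prod_j\sign(i_j-y)\,\<{\cal P}\>_P\,\<F^\dagger_xF_y\>_P ,
\end{equation}
with an equally small error.

Result (a) also gives $\<{\cal P}\>_P\to m^p$. Using Eq.~(\ref{wave})
and dominated convergence in $x-y$, we conclude that
$\<\Psi|{\cal P}|\Psi\>/L$ tends to $Z$ times the right-hand side of
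Eq.~(\ref{corr}). The case $p=0$ gives $\<\Psi|\Psi\>/L\to Z$. This
proves Eq.~(\ref{corr}).

For a local density, let
$\hat{\cal O}_i={\cal O}_i-\<{\cal O}_i\>_P$ and consider
$\<F^\dagger_x\hat{\cal O}_iF_y\>_P$. One of the points $x,y,i$ is at
distance at least $d(\{x,y,i\})/2$ from the other two, and each of the
three operators has zero mean. By (a), the average decays exponentially
with $d(\{x,y,i\})$. Dominated convergence gives Eq.~(\ref{density}),
with
\begin{equation}
{\cal A}_{\cal O}=Z^{-1}\sum_{x,y}
\<F^\dagger_x\hat{\cal O}_0F_y\>_\infty .
\end{equation}
For $\lambda=0$ we have $F_y=\eta^\dagger_y$ and $Z=1$. For
$\sigma^{(3)}_0=-a_0b_{-1}$ the sum is $2\sum_yO_{0y}=2$, so the
fermionic density has amplitude one.

\section{Entanglement entropy}
\label{appD}

\subsection{Reduction to a rank-one perturbation}

In this appendix $\lambda=0$, and $M$ and $O$ are evaluated at the
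actual field $\zeta$. The matrix $O$ is local, as before. The ground
state is $\sum_xf_x\eta^\dagger_x|0\>$, where $f$ and $u=Of$ are the
unit vectors that satisfy
\begin{equation}
Mf=\tfrac12{\cal E}u,\qquad M^Tu=\tfrac12{\cal E}f,\qquad
{\cal E}=E_0-E_P=\omega_0+O(L^{-2}).
\label{mode}
\end{equation}
For $x<L$, these equations give $f_x\propto\cos kx+\beta w_x$, with
$\beta=(\zeta^2-\zeta_0^2)/g-\kappa/2$. Both $f_x$ and $u_x$ thus equal
$L^{-1/2}[\psi_0(x/L)+O(L^{-1})]$, except at the two ends, where they
are $O(L^{-1/2})$.

The state is Gaussian, and $\<a_xb_y\>_0=O_{xy}-2u_xf_y$ is an
orthogonal matrix. The spins $1,\ldots,l$ generate the even polynomials
in $a_0,b_0,\ldots,b_{l-1},a_l$. The entropy is then determined by the
singular values of the block $x\le l$, $y<l$ \cite{VLRK}. By
orthogonality, these are $\sqrt{1-\gamma^2}$, where $\gamma$ runs over
the singular values of the block ${\cal K}$ with $x>l$, $y<l$. Each
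$\gamma$ contributes the entropy of the two probabilities
$(1\pm\sqrt{1-\gamma^2})/2$, which can be written as
\begin{equation}
{\cal S}(\gamma)=\frac12\int_1^\infty
\ln\Big(1+\frac{\gamma^2}{\tau^2}\Big)dt,\qquad \tau^2=t^2-1 .
\label{Sint}
\end{equation}
This identity follows by differentiating in $\gamma$, since both sides
vanish at $\gamma=0$.

Define $\hat u_n=u_{l+1+n}$ and $\hat f_n=f_{l-1-n}$ for $n\ge0$, padded
with zeros. Let $o_n$ be the Laurent coefficients of the bulk symbol
$[(1-gz)/(1-g/z)]^{1/2}$ of $O$. By locality,
\begin{equation}
-{\cal K}=\Gamma+2\hat u\hat f^T,\qquad \Gamma_{nn'}=-o_{n+n'+2},
\label{rankone}
\end{equation}
up to an error $O(e^{-cL})$ in trace norm. Since ${\cal S}$ is Lipschitz
continuous, this error changes $S$ by $O(e^{-cL})$, and we drop it.

Let $\varrho=\psi_0(1/2)^2/L$. Then $\hat u_n$ and $\hat f_n$ equal
$\sqrt\varrho+O[(1+n)L^{-3/2}]$, and their squared norms are
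$\frac12+O(L^{-1})$. We multiply the two equations (\ref{mode}) by $u_x$
and $f_x$, sum over $x>l$, and subtract. This gives
\begin{equation}
|\hat u|^2+|\hat f|^2=1-f_l^2-\frac{2g}{\cal E}\,u_{l+1}f_l
=1-\frac{\varrho}{1-g}+O(L^{-2}),
\end{equation}
and therefore
\begin{equation}
4|\hat u|^2|\hat f|^2=1-\frac{2\varrho}{1-g}+O(L^{-2}).
\label{norms}
\end{equation}

\subsection{Diagonalization of $\Gamma$}

The spectrum of $\Gamma$ is equivalent to the known entanglement
spectrum of the chain \cite{Peschel}, and Hankel matrices of this type
are studied in Ref.~\cite{SS}. We also need the overlaps of the
eigenvectors with the constant sequence ${\bf 1}$, so we give a direct
derivation. Collapsing the contour for $o_n$ onto the branch cut gives
\begin{equation}
\Gamma_{nn'}=\frac1\pi\int_0^g y^{n+n'}
\sqrt{\frac{y(g-y)}{1-gy}}\;dy .
\end{equation}
We substitute $y=g\sn^2\varphi$, with modulus $g$. Then
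$\Gamma=\Lambda^T\Lambda$, where $\Lambda:\ell^2\to L^2(0,K)$ has the
kernel
\begin{equation}
\Lambda(\varphi,n)=\sqrt{2/\pi}\;g\sn\varphi\cn\varphi\,
(g\sn^2\varphi)^n .
\end{equation}
By the addition theorem for $\dn$, the kernel of $\Lambda\Lambda^T$ is
\begin{equation}
\frac{2g^2}{\pi}\,
\frac{\sn\varphi\cn\varphi\,\sn\varphi'\cn\varphi'}
{1-g^2\sn^2\varphi\,\sn^2\varphi'}
=\frac1\pi\big[\dn(\varphi-\varphi')-\dn(\varphi+\varphi')\big].
\label{kernel}
\end{equation}
This is a convolution on odd functions of period $2K$. The Fourier
series of $\dn$ is
\begin{equation}
\dn\varphi=\frac{\pi}{2K}\Big[1+2\sum_{j\ge1}\gamma_j
\cos\frac{j\pi\varphi}{K}\Big],\qquad
\gamma_j=\frac1{\cosh j\varepsilon}.
\label{dn}
\end{equation}
Hence the eigenfunctions are $e_j=\sqrt{2/K}\sin(j\pi\varphi/K)$ and the
eigenvalues are $\gamma_j$, $j\ge1$. The result of Ref.~\cite{Peschel}
reads $S_{\rm OBC}=\ln2+\sum_j{\cal S}(\gamma_j)$.

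We continue the equation $\Lambda\Lambda^Te_j=\gamma_je_j$ analytically
from $\varphi=K$ to $\varphi=K+iK'/2$. Along this segment
$1\le\sn^2\varphi\le1/g$, so the kernel is regular. At the endpoint,
\begin{equation}
g\sn^2\varphi=1,\qquad (g\sn\varphi\cn\varphi)^2=-(1-g),\qquad
e_j^2=-\frac{\cosh j\varepsilon-1}{K}.
\end{equation}
The left-hand side of the equation becomes
$\sqrt{2/\pi}\,g\sn\varphi\cn\varphi\,\<\Lambda{\bf 1},e_j\>$. Squaring,
we obtain
\begin{equation}
\<\Lambda{\bf 1},e_j\>^2={\cal B}_0\,\gamma_j(1-\gamma_j),\qquad
{\cal B}_0=\frac{\pi}{2(1-g)K}.
\label{overlap}
\end{equation}

\subsection{Expansion of the determinant}

Eq.~(\ref{Sint}) gives
\begin{equation}
S=\sum_j{\cal S}(\gamma_j)+\frac12\int_1^\infty\ln{\cal R}\,dt,\qquad
{\cal R}=\frac{\det(1+{\cal K}^T{\cal K}/\tau^2)}
{\det(1+\Gamma^2/\tau^2)} .
\end{equation}
The numerator is the determinant of a block matrix with diagonal blocks
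$1$ and off-diagonal blocks $-{\cal K}/\tau$ and ${\cal K}^T/\tau$. In
this matrix, the last term of Eq.~(\ref{rankone}) is a perturbation of
rank two. With ${\cal G}=(\tau^2+\Gamma^2)^{-1}$, we find
\begin{equation}
\tau^2{\cal R}=\tau^2\big(1+2\<\hat u,\Gamma{\cal G}\hat f\>\big)^2
+4\big(|\hat u|^2-\<\hat u,\Gamma^2{\cal G}\hat u\>\big)
 \big(|\hat f|^2-\<\hat f,\Gamma^2{\cal G}\hat f\>\big).
\end{equation}

Since $|\Lambda(\varphi,n)|\le g^n$, both $\Lambda\hat u$ and
$\Lambda\hat f$ equal $\sqrt\varrho\,\Lambda{\bf 1}+O(L^{-3/2})$. Also,
${\cal G}$ and $\Gamma{\cal G}$ have operator norms at most $\tau^{-2}$
and $(2\tau)^{-1}$. Eqs.~(\ref{norms}) and (\ref{overlap}) then yield
\begin{align}
\tau^2{\cal R}&=t^2+2\varrho\,{\cal J}+O[L^{-2}(1+\tau^{-2})],\\
{\cal J}&=2{\cal B}_0\sum_{j\ge1}\gamma_j(1-\gamma_j)\,
\frac{\tau^2-\gamma_j}{\tau^2+\gamma_j^2}-\frac1{1-g}.
\end{align}
As ${\cal J}=O(1+\tau^{-1})$, we can expand the logarithm for
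$\tau\ge C/L$:
\begin{equation}
\ln{\cal R}=\ln(1+\tau^{-2})+\frac{2\varrho{\cal J}}{t^2}
+O(L^{-2}\tau^{-2}).
\end{equation}
Because $dt=\tau\,d\tau/t$, the error integrates to $O(L^{-2}\ln L)$.
For $\tau<C/L$, the interlacing of singular values under a rank-one
perturbation gives $|\ln{\cal R}|\le\ln(1+C/\tau^2)$. This region
contributes $O(L^{-2}\ln L)$, both to the exact integral and to the
integral of the two explicit terms.

The first explicit term gives ${\cal S}(1)=\ln2$. For the second,
partial fractions give
\begin{equation}
\int_1^\infty\frac{dt}{t^2}\,
\frac{\tau^2-\gamma_j}{\tau^2+\gamma_j^2}
=\frac1{1-\gamma_j}\Big(1-\frac{j\varepsilon}{\sinh j\varepsilon}\Big).
\end{equation}
We arrive at
\begin{equation}
S-S_{\rm OBC}=\varrho\Big[2{\cal B}_0\sum_{j\ge1}
\Big(\gamma_j-\frac{2j\varepsilon}{\sinh2j\varepsilon}\Big)
-\frac1{1-g}\Big]+O(L^{-2}\ln L).
\end{equation}
Eq.~(\ref{dn}) at $\varphi=0$ gives
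$2{\cal B}_0\sum_j\gamma_j=1/(1-g)-{\cal B}_0$. The square bracket
therefore equals $-{\cal B}(g)$, which proves Eqs.~(\ref{entropy}) and
(\ref{amplitude}).

\begin{thebibliography}{99}

\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. {\bf 16},
407 (1961).

\bibitem{Pfeuty} P. Pfeuty, Ann. Phys. {\bf 57}, 79 (1970).

\bibitem{CPVring} M. Campostrini, A. Pelissetto and E. Vicari, Phys.
Rev. E {\bf 91}, 042123 (2015).

\bibitem{CPV} M. Campostrini, A. Pelissetto and E. Vicari, J. Stat.
Mech. P11015 (2015), arXiv:1507.08391.

\bibitem{Abraham} D. B. Abraham, Phys. Rev. Lett. {\bf 44}, 1165 (1980).

\bibitem{Hu1} K. Hu and X. Wu, Phys. Rev. B {\bf 103}, 024409 (2021).

\bibitem{Hu2} K. Hu and X. Wu, Phys. Rev. B {\bf 107}, 134433 (2023).

\bibitem{CP} A. Coraggio and A. Pelissetto, arXiv:2509.22226.

\bibitem{KT} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys.
{\bf 88}, 569 (1983).

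\bibitem{DK} N. Datta and T. Kennedy, J. Stat. Phys. {\bf 108}, 373
(2002).

\bibitem{Yarotsky} D. A. Yarotsky, arXiv:math-ph/0411042.

\bibitem{Hastings} M. B. Hastings, J. Math. Phys. {\bf 60}, 042201
(2019).

\bibitem{DRS} W. De Roeck and M. Salmhofer, Commun. Math. Phys.
{\bf 365}, 773 (2019).

\bibitem{Peschel} I. Peschel, J. Stat. Mech. P12005 (2004).

\bibitem{CA} O. A. Castro-Alvaredo, C. De Fazio, B. Doyon and
I. M. Sz\'ecs\'enyi, Phys. Rev. Lett. {\bf 121}, 170602 (2018).

\bibitem{CM} L. Capizzi and M. Mazzoni, arXiv:2409.03048.

\bibitem{PS} V. Privman and N. M. \v{S}vraki\'c, Phys. Rev. B {\bf 37},
3713 (1988).

\bibitem{Burkhardt} T. W. Burkhardt, Phys. Rev. B {\bf 40}, 6987 (1989).

\bibitem{PEN} A. O. Parry, R. Evans and D. B. Nicolaides, Phys. Rev.
Lett. {\bf 67}, 2978 (1991).

\bibitem{DS} G. Delfino and A. Squarcini, arXiv:1303.1938.

\bibitem{Delfino} G. Delfino, arXiv:1601.01189.

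\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. {\bf 265},
781 (2006).

\bibitem{NS} B. Nachtergaele and R. Sims, Commun. Math. Phys. {\bf 265},
119 (2006).

\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims,
Commun. Math. Phys. {\bf 309}, 835 (2012).

\bibitem{VLRK} G. Vidal, J. I. Latorre, E. Rico and A. Kitaev, Phys.
Rev. Lett. {\bf 90}, 227902 (2003).

\bibitem{SS} F. \v{S}tampach and P. \v{S}\v{t}ov\'i\v{c}ek,
arXiv:1911.08218.

\end{thebibliography}

\end{document}
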